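\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ii}{\mathrm{i}}
\numberwithin{equation}{section}

\title{Limit Laws for Cut Vertices in Random Planar Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the number of cut vertices in a random planar map with $n$ edges is asymptotically normal, as conjectured by Drmota, Noy and Stufler. Its variance is $\frac{4883\sqrt{17}-20043}{1088}\,n+O(1)$. We also obtain the optimal rate of convergence, a local limit theorem, and exact large deviation asymptotics at every density in $(0,1)$. The proofs rest on an explicit algebraic parametrization of the generating function of maps counted by edges and cut vertices. This function has exactly one phase transition.
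\end{abstract}

\maketitle

\section{Introduction}

By a \emph{map} we mean a connected multigraph, loops allowed, that is embedded in the oriented sphere and rooted at a directed edge. The origin of this edge is the \emph{root vertex}. A vertex $v$ is a \emph{cut vertex} if the edges can be split into two non-empty sets that have only the vertex $v$ in common. Tutte \cite{Tutte} showed that there are
\[
M_n=\frac{2\,(2n)!\,3^n}{n!\,(n+2)!}\sim\frac{2}{\sqrt\pi}\,n^{-5/2}12^n
\]
maps with $n$ edges. Let $X_n$ be the number of cut vertices in a uniformly chosen one.

Drmota, Noy and Stufler \cite{DNS} proved that $X_n/n\to c$ in probability and that $\EE X_n=cn+O(1)$, where $c=(5-\sqrt{17})/4$. They obtained a central limit theorem for subcritical classes of maps and conjectured one for $X_n$. Their simulations gave a variance of about $0.082788\,n$.

Normal limit laws are known for several other parameters of random maps. They hold for the number of vertices of given degree \cite{DP,CDK}, for patterns with a simple boundary \cite{DHW}, and, by recent work of Hainzl \cite{Hainzl}, for arbitrary fixed patterns. Drmota and Salvy \cite{DS} transfer such laws through the block decomposition. These results do not cover $X_n$, since neither the degree of a cut vertex nor the size of the pieces it separates is bounded. To our knowledge the conjecture has remained open. Our first result settles it.

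\begin{theo}\label{Th1}
Let
\[
c=\frac{5-\sqrt{17}}4\qquad\text{and}\qquad
\sigma^2=\frac{4883\sqrt{17}-20043}{1088}\approx 0.082835 .
\]
Then $\Var X_n=\sigma^2n+O(1)$ and
\[
\frac{X_n-cn}{\sqrt n}\ \xrightarrow{\ d\ }\ \mathcal N(0,\sigma^2).
\]
The Kolmogorov distance to the limit has exact order $n^{-1/2}$, and uniformly in $k\in\mathbb Z$,
\begin{equation}\label{eqLLT}
\PP(X_n=k)=\frac{1}{\sigma\sqrt{2\pi n}}\exp\left(-\frac{(k-cn)^2}{2\sigma^2n}\right)+O\left(\frac1n\right).
\end{equation}
\end{theo}

The combinatorial method of \cite{DNS} treats one moment at a time. We determine instead the whole series
\[
M(z,y)=\sum_{n\ge0}Z_n(y)z^n,\qquad Z_n(y)=M_n\,\EE\, y^{X_n}.
\]
For $y>0$ let $\rho(y)$ be its radius of convergence in $z$.

\begin{theo}\label{Th2}
The series $M(z,y)$ is algebraic. There is an algebraic number $y_c>1$ such that for every $y>0$,
\[
Z_n(y)\sim C(y)\,n^{-\alpha(y)}\rho(y)^{-n},\qquad
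\alpha(y)=\begin{cases}5/2&\text{if }y<y_c,\\ 5/3&\text{if }y=y_c,\\ 3/2&\text{if }y>y_c,\end{cases}
\]
with $C(y)>0$.
\end{theo}

A transition of the same kind, from map-like to tree-like behaviour, occurs when blocks are weighted instead of cut vertices; see Bonzom \cite{Bonzom} and Fleurat and Salvy \cite{FlS}. That model only involves the sizes of the blocks, whereas ours involves all their vertex degrees.

Since all positive weights are covered, we can count maps with any prescribed density of cut vertices. Set
\[
\Lambda(t)=-\log\bigl(12\rho(e^t)\bigr),\qquad I(x)=\sup_{t\in\mathbb R}\,\bigl(tx-\Lambda(t)\bigr).
\]

\begin{theo}\label{Th3}
The function $\Lambda$ is of class $C^2$, with $\Lambda''>0$ and $\Lambda'(\mathbb R)=(0,1)$. The sequence $X_n/n$ satisfies a large deviation principle with speed $n$ and rate function $I$. Moreover, let $x_c=\Lambda'(\log y_c)$. For every $x\in(0,1)$ there is $D(x)>0$ such that for integers $k=xn+O(\sqrt n)$,
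\[
\PP(X_n=k)\sim D(x)\,e^{-nI(k/n)}\cdot
\begin{cases}n^{-1/2}&\text{if }x<x_c,\\ n^{1/3}&\text{if }x=x_c,\\ n^{1/2}&\text{if }x>x_c.\end{cases}
\]
\end{theo}

Numerically, $y_c\approx11.97$ and $x_c\approx0.546$. These approximations are not used in the proofs.

In Section~\ref{sec:gf} we show that a weight $y$ per cut vertex can be traded for a weight $y+(1-y)U^k$ per vertex of degree $k$, for a suitable series $U$, and we solve the resulting equation. Section~\ref{sec:sing} locates the dominant singularity for every $y>0$. Theorem~\ref{Th2} is proved in Section~\ref{sec:asym}, and Theorems~\ref{Th1} and~\ref{Th3} in Section~\ref{sec:limit}.

\section{Generating Functions for Cut Vertices}\label{sec:gf}

\subsection{From cut vertices to vertex degrees}

Throughout, $z$ marks edges. Let $R(z,y)$ count all maps, with $y$ marking the cut vertices other than the root vertex. Let $N(z,y)$ count in the same way the maps with at least one edge whose root vertex is not a cut vertex. (In \cite{DNS} the series $M,R,N$ are called $M_a,M_r,M_0$.)

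A \emph{block} is a map with at least one edge and no cut vertex. Let $A(z;(w_k)_k;u)$ count blocks, where each non-root vertex of degree $k$ has weight $w_k$ and $u$ marks the degree of the root vertex. A map with at least one edge arises in a unique way from a block by inserting a possibly edgeless map into each corner \cite{Tutte}. A vertex of the block becomes a cut vertex unless all maps inserted at it are edgeless. As in \cite{DNS}, this gives
\begin{gather}
R=1+A\bigl(z;(1-y+yR^k)_k;R\bigr),\qquad N=A\bigl(z;(1-y+yR^k)_k;1\bigr),\label{eqblock}\\
M=yR+(1-y)(1+N).\label{eqM}
\end{gather}
The first equation determines $R$ as a formal power series in $z$.

The weights in \eqref{eqblock} are sums of two geometric sequences. This lets us eliminate $A$ by applying the block decomposition a second time, to coloured maps. Tuning a degree weight so as to undo a substitution is an idea also used by Bouttier and Guitter \cite{BG} for irreducible maps.

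\begin{lemma}\label{LeTutte}
There is a unique pair $F(u)$, $U$ of formal power series in $z$, the coefficients of $F$ being polynomials in $u$, such that $UF(U)=1$ and
\begin{equation}\label{eqTutte}
F(u)=1+zu^2F(u)^2+yzu\,\frac{uF(u)-F(1)}{u-1}+(1-y)zuU\,\frac{uF(u)-UF(U)}{u-U}.
\end{equation}
It satisfies $F(1)=R$ and $F(U)=1+N$.
\end{lemma}

\begin{proof}
The equations \eqref{eqTutte} and $U=1/F(U)$ determine the coefficients of $F$ and $U$ recursively.

Regard $U$ first as an indeterminate. Then \eqref{eqTutte} is Tutte's equation for maps in which $u$ marks the root degree and each non-root vertex of degree $k$ has weight $y+(1-y)U^k$. Indeed, the second term on the right covers the case where the root edge is a loop. Otherwise we contract the root edge. Undoing the contraction at a root of degree $k$ has total weight $z\sum_{i+j=k}u^{i+1}(y+(1-y)U^{j+1})$, which gives the last two terms.

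Equivalently, each non-root vertex is either white, with weight $y$, or black, with weight $1-y$ and a further factor $U$ per corner. In the block decomposition, a corner of the root block together with the map inserted there has weight $F(1)$ at a white vertex, $UF(U)$ at a black vertex, and $uF(u)$ at the root. Hence
\[
F(u)=1+A\Bigl(z;\bigl(yF(1)^k+(1-y)(UF(U))^k\bigr)_k;uF(u)\Bigr).
\]
Now substitute the series $U$ for which $UF(U)=1$. For $u=1$ and $u=U$ we obtain the two equations \eqref{eqblock}.
\end{proof}

\subsection{An algebraic parametrization}

Maps with degree weights were counted by Bender and Canfield \cite{BC}. We use the form of the solution that comes from the Zhukovsky substitution; see \cite[Ch.~3]{Eynard}, where variation formulas like \eqref{eqvar} below also play a central role. We verify directly everything we need.

Take parameters $a,b,y$ with $0<|a|,|b|<1$, and write $(s_1,s_2)=(a,b)$ and $(\omega_1,\omega_2)=(y,1-y)$. Sums over $i$ run over $\{1,2\}$. Define
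\[
K=\sum_i\frac{\omega_i}{1-s_i^2},\qquad r=\sqrt K,\qquad \phi_i=\frac{\omega_i}{K(1-s_i^2)}.
\]
We only work near points where $K>0$. Note that $\phi_1+\phi_2=1$ and $1-\sum_i\phi_is_i^2=1/K$. Next put
\[
\lambda(s)=r\Bigl(s+\frac1s+\sum_i\phi_is_i\Bigr),\qquad
W(s)=rs\Bigl(1-\sum_i\frac{\phi_is_i^2}{1-ss_i}\Bigr),
\]
and let $p_i=\lambda(s_i)$ and $W_i=W(s_i)$. As $s\to0$ we have $\lambda\sim r/s$ and $W\sim s/r$.

A dot denotes the derivative in an arbitrary direction of $(a,b,y)$-space. In $\dot\lambda$ and $\dot W$ the variable $s$ is held fixed.

\begin{lemma}\label{LeId}
The following identities hold between rational functions of $s$:
\begin{align}
\lambda W&=1+W^2+\sum_i\omega_i\frac{W-W_i}{p_i-\lambda},\label{eqloop}\\
\dot W\,\partial_s\lambda-\dot\lambda\,\partial_sW&=\sum_i\left(\frac{r\phi_is_i^2\,\dot p_i}{(1-ss_i)^2}-\frac{s_i\,\dot\omega_i}{1-ss_i}\right).\label{eqvar}
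\end{align}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eqpf}
p_i-\lambda=\frac r{s_i}(1-ss_i)\Bigl(1-\frac{s_i}s\Bigr),\qquad
\frac{\omega_i}{p_i-\lambda}=r\phi_is_i\Bigl(1+\frac{ss_i}{1-ss_i}+\frac{s_i/s}{1-s_i/s}\Bigr),
\end{equation}
and therefore
\begin{equation}\label{eqsym}
W(s)+W(1/s)=\lambda-\sum_i\frac{\omega_i}{p_i-\lambda}.
\end{equation}
A rational function that is invariant under $s\mapsto1/s$ and has no pole in $|s|\le1$ is constant. By \eqref{eqsym},
\[
\lambda W-W^2-\sum_i\omega_i\frac{W-W_i}{p_i-\lambda}=W(s)W(1/s)+\sum_i\frac{\omega_iW_i}{p_i-\lambda}.
\]
The right side is invariant. The left side has no pole in $|s|\le1$ and equals $1$ at $s=0$. This proves \eqref{eqloop}.

Let $J(s)$ and $H(s)$ be $s$ times the left and the right side of \eqref{eqvar}, respectively. The derivation $f\mapsto s(\dot f\,\partial_s\lambda-\dot\lambda\,\partial_sf)$ annihilates $\lambda$. Applying it to \eqref{eqsym} and using \eqref{eqpf}, we get
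\[
J(s)-J(1/s)=s\,\partial_s\sum_i\Bigl(\frac{\omega_i\dot p_i}{p_i-\lambda}+\dot\omega_i\log(p_i-\lambda)\Bigr)=H(s)-H(1/s).
\]
So $J-H$ is invariant, and it has no pole in $|s|\le1$. Finally $J(0)=\dot r/r-\dot r/r=0=H(0)$.
\end{proof}

For fixed $y$, the mapping $(a,b)\mapsto(1/p_1,W_2)$ is odd and extends analytically to $(0,0)$, where its differential is the identity. Hence the system
\begin{equation}\label{eqsys}
1/p_1=W_2=\zeta
\end{equation}
has a unique small solution $a=\zeta+O(\zeta^3)$, $b=\zeta+O(\zeta^3)$. It is odd in $\zeta$ and analytic in $(\zeta,y)$.

\begin{prop}\label{Pro1}
For this solution and $z=\zeta^2$ we have
\begin{equation}\label{eqpar}
R=p_1W_1,\qquad N=\zeta(p_2-p_1),\qquad M=y\,p_1W_1+(1-y)\,p_2W_2.
\end{equation}
In particular, these series are algebraic over $\mathbb Q(z,y)$.
\end{prop}

\begin{proof}
The equation $1/\lambda(s)=\zeta u$ defines $s$ as an analytic function of $(\zeta,\zeta u)$ near $(0,0)$. Put $F(u)=\lambda(s)W(s)$ and $U=p_1/p_2$. Both are even power series in $\zeta$, and the coefficients of $F$ are polynomials in $u$. The values $u=1$ and $u=U$ correspond to $s=a$ and $s=b$, and $\zeta uF(u)=W(s)$. Thus $UF(U)=1$, and \eqref{eqloop} becomes \eqref{eqTutte}. Lemma~\ref{LeTutte} and \eqref{eqM} give \eqref{eqpar}. Algebraicity follows because \eqref{eqsys} is an algebraic system with non-vanishing Jacobian.
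\end{proof}

\subsection{Relations between derivatives}

We introduce
\begin{gather*}
\zeta=\frac1{p_1},\qquad z=\zeta^2,\qquad \mu=p_2-p_1,\qquad \ell_\pm=\lambda(\pm1),\qquad g_\pm(t)=\frac{t^2}{(1\mp t)^2},\\
\Delta_\pm=1-\sum_i\phi_ig_\pm(s_i),\qquad E=1-\frac{\phi_1a^2}{(1-ab)^2},\qquad \kappa=1-z\,\frac{1-b^2}{b^2},
\end{gather*}
and abbreviate $\ell=\ell_+$ and $\Delta=\Delta_+$. We have $\partial_s\lambda=r(1-s^{-2})$ and $\partial_sW=r\bigl(1-\sum_i\phi_is_i^2/(1-ss_i)^2\bigr)$. So \eqref{eqvar} at $s=\pm1$ reads
\begin{equation}\label{eqR1}
\Delta_\pm\dot\ell_\pm+(1-\Delta_\pm)\dot p_1+\phi_2g_\pm(b)\dot\mu=\frac{\dot y}r\Bigl(\frac a{1\mp a}-\frac b{1\mp b}\Bigr).
\end{equation}
At $s=s_i$ we may replace $\dot W,\dot\lambda$ in \eqref{eqvar} by $\dot W_i,\dot p_i$, because the terms with $\dot s_i$ cancel. It follows that
\begin{equation}\label{eqR0}
\dot y=\dot p_1=\dot\mu=0\quad\Longrightarrow\quad\dot W_1=\dot W_2=0.
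\end{equation}
If $p_1W_2=1$ and the derivative of $p_1W_2$ vanishes, then $\dot W_2=-z\dot p_1$, and the case $s=b$ becomes
\begin{equation}\label{eqR2}
\kappa\,\dot p_1+E\,\dot\mu=\frac{\dot y}r\Bigl(\frac a{1-ab}-\frac b{1-b^2}\Bigr).
\end{equation}
Finally, $4s\lambda(s)=(1+s)^2\ell_+-(1-s)^2\ell_-$ and $4r=\ell_+-\ell_-$ give
\begin{equation}\label{eqR3}
4r\,\frac{1-s_i^2}{s_i}\,\dot s_i=(1+s_i)^2\dot\ell_+-(1-s_i)^2\dot\ell_--4s_i\dot p_i,\qquad 4\dot r=\dot\ell_+-\dot\ell_-.
\end{equation}

\section{The dominant singularity}\label{sec:sing}

We fix $y>0$ and follow the solution of \eqref{eqsys} along the positive axis. It turns out to stay analytic until $\Delta$ or $E$ vanishes.

\subsection{Admissible points}

Call $(a,b,y)$ \emph{admissible} if
\[
y>0,\qquad 0<b<a<1,\qquad p_1W_2=1,\qquad \Delta\ge0,\qquad E\ge0.
\]
An admissible point is \emph{regular} if $\Delta E>0$, and \emph{critical} otherwise.

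Write $\av f=yf(a)+(1-y)f(b)$. Although $1-y$ may be negative, we have
\begin{equation}\label{eqpos}
\av f\ge\min(1,y)f(a)\qquad\text{if $f$ is non-negative and increasing on $[b,a]$.}
\end{equation}
The definitions yield
\begin{gather*}
K=1+\av{\frac{t^2}{1-t^2}},\qquad K\sum_i\phi_is_i=\av{\frac t{1-t^2}},\qquad rW_2=b-b^2\av{\frac{t^3}{(1-t^2)(1-bt)}},\\
K(1-\Delta)=\av{\frac{g_+(t)}{1-t^2}},\qquad K(\Delta_--\Delta)=\av{\frac{4t^3}{(1-t^2)^3}}.
\end{gather*}
By \eqref{eqpos}, every admissible point therefore satisfies
\begin{equation}\label{eqineq}
r>1,\qquad 0<\zeta<b/r,\qquad 0<\kappa<1,\qquad \Delta<1,\qquad \Delta_->0.
\end{equation}
We also have
\begin{equation}\label{eqh}
K\Delta=1-\av h,\qquad\text{where}\quad h(t)=\frac{t^3(2-t)}{(1-t^2)(1-t)^2}.
\end{equation}
The function $h$ has non-negative Taylor coefficients, and $h(1/2)=1$.

\begin{lemma}\label{LeLocal}
Near an admissible point, the equation $p_1W_2=1$ defines an analytic surface with coordinates $(\ell,y)$. Let a prime denote $\partial/\partial\ell$. There is an analytic function $\Gamma>0$ such that
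\begin{equation}\label{eqode}
\mu'=\frac\Delta\Gamma,\qquad p_1'=-\frac{\Delta E}{\kappa\Gamma},\qquad z'=\frac{2\zeta^3\Delta E}{\kappa\Gamma}.
\end{equation}
At a critical point we have $b'>0$ and $E'<0$. If $\Delta=0$ there, then also $\Delta'<0$.
\end{lemma}

\begin{proof}
Consider a direction in which the derivatives of $y$ and $p_1W_2$ vanish. By \eqref{eqR2} and \eqref{eqR1},
\[
\kappa\dot p_1=-E\dot\mu,\qquad \Delta\dot\ell=\Gamma\dot\mu,\qquad\text{where}\quad\Gamma=\frac{(1-\Delta)E}{\kappa}-\phi_2g_+(b).
\]
At an admissible point, \eqref{eqineq} gives
\[
\Gamma\ge(1-\Delta)E-\phi_2g_+(b)=\phi_1a^2\Bigl(\frac1{(1-a)^2}-\frac{1-\Delta}{(1-ab)^2}\Bigr)>0.
\]
If in addition $\dot\ell=0$, then $\dot\mu=\dot p_1=0$. Hence $\dot\ell_-=0$ by \eqref{eqR1}, and $\dot a=\dot b=0$ by \eqref{eqR3}. So $(p_1W_2,\ell,y)$ are local coordinates of $(a,b,y)$-space, and \eqref{eqode} follows.

At a critical point we have $p_1'=0$. We claim that
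\begin{equation}\label{eqclaim}
0\le\ell_-'\le\mu'<1.
\end{equation}
If $\Delta=0$, then $\ell_-'=\mu'=0$. Otherwise $E=0$, so that $\phi_1g_-(a)<1<\phi_1g_+(a)$. This gives $0<\Delta<-\phi_2g_+(b)$ and then $\Delta_->-\phi_2g_-(b)>0$. Now \eqref{eqclaim} follows from $\Delta_\pm\ell_\pm'=-\phi_2g_\pm(b)\mu'$ and $\ell_+'=1$.

By \eqref{eqR3} and \eqref{eqclaim} we have $a'>0$, $b'>0$ and
\[
2r\left(\log\frac{a^2}{r^2(1-a^2)}\right)'=\frac1{(1-a)^2}-1+\Bigl(1-\frac1{(1+a)^2}\Bigr)\ell_-'>0.
\]
Since $1-E=\frac{ya^2}{r^2(1-a^2)}(1-ab)^{-2}$, we obtain $E'<0$. If $\Delta=0$, then \eqref{eqR3} reads $s_i'=\frac{s_i(1+s_i)}{4r(1-s_i)}$. So \eqref{eqh} and \eqref{eqpos} give
\[
-K\Delta'=\av{\frac{t(1+t)}{4r(1-t)}\,\frac{dh}{dt}}>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{LeGlobal}
For every $y>0$ there is $z_*\in(0,1)$ such that the solution of \eqref{eqsys} continues analytically through regular points for $0<z<z_*$, and tends to a critical point $Q(y)$ as $z\uparrow z_*$. The point $Q(y)$ depends continuously on $y$.
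\end{lemma}

\begin{proof}
For small $\zeta>0$ we have $\mu=N/\zeta>0$. As $\mu=r(a-b)(1-ab)/(ab)$, this gives $0<b<a$. Moreover $\Delta,E\to1$ as $\zeta\to0$. So the solution starts out regular. Let $(0,z_*)$ be the maximal interval on which it continues analytically through regular points.

On this interval $\zeta<b<1$. By \eqref{eqpos} and \eqref{eqh} we have $h(a)\le\max(1,1/y)$, so $a$ stays away from $1$ and $r$ is bounded. By \eqref{eqode}, $\mu$ increases with $z$, so $a-b$ stays away from $0$ as $z\uparrow z_*$. Hence the solution has an admissible accumulation point $Q$ as $z\uparrow z_*$.

By Lemma~\ref{LeLocal}, the regular points near $Q$ with the given $y$ form an $\ell$-interval on which $z'>0$. The solution enters this interval and then follows it, so it converges to $Q$. If $Q$ were regular, the solution would continue beyond $z_*$. Thus $Q=Q(y)$ is critical.

For continuity at $y_0$, choose $z_0<z_*$ such that the solution at $z_0$ lies in a small coordinate neighbourhood of $Q(y_0)$. By the implicit function theorem and compactness, for $y$ near $y_0$ the solution is regular on $(0,z_0]$ and lies in that neighbourhood at $z_0$. From there it follows the $\ell$-line to the first zero of $\Delta E$. Those of $\Delta,E$ that vanish at $Q(y_0)$ have simple zeros in $\ell$, and these zeros depend analytically on $y$.
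\end{proof}

\subsection{The phase transition}

In this subsection we write $v=b/a$, $P=ab$ and $\beta=\phi_1a^2$. Then $\phi_2b^2=vP-v^2\beta$ and
\begin{equation}\label{eqbp}
bp_1/r=P+v+vP+v(1-v)\beta.
\end{equation}

\begin{lemma}\label{LeUnique}
There is at most one admissible point with $\Delta=E=0$.
\end{lemma}

\begin{proof}
At such a point $\beta=(1-P)^2$. So $(v,P)$ determines $a,b,\phi_1,K$ and hence $y$. Since $\phi_1g_+(a)>1$, we have $\phi_2<0$, that is, $y>1$. Then $h(a)<\av h=1$, so $a<1/2$ and $P<1/4$.

The equation $\Delta=0$ says that $\phi_1(g_+(a)-g_+(b))=1-g_+(b)$, or
\[
G(a,v):=\Bigl(\frac{1-va^2}{1-a}\Bigr)^2\Bigl(1-v+v\,\frac{1-v}{1-2av}\Bigr)=1.
\]
On $(0,\frac12)\times(0,1)$ the function $G$ is strictly increasing in $a$. It is strictly decreasing in $v$, because $(1-v)/(1-2av)$ is less than $1$ and decreasing in $v$. Thus $a$ and $P=va^2$ increase with $v$ along $G=1$. From $G(\frac3{10},\frac45)<1<G(\frac13,\frac45)$ we get
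\begin{equation}\label{eqranges}
P<0.09\ \text{ if }v\le\tfrac45,\qquad 0.07<P<\tfrac14\ \text{ if }v\ge\tfrac45.
\end{equation}

Next, $1-p_1W_2=K\,T(v,P)/(1-vP)$, where
\begin{align*}
T(v,P)={}&(1-vP)\bigl(2P-P^2-vP+v^2(1-P)^2\bigr)\\
&-\bigl(P+v+vP+v(1-v)(1-P)^2\bigr)\bigl(P-vP-vP^2+v^2(1-P)^2\bigr).
\end{align*}
So $T=0$. Expanding gives $T=T_0(1+P^4)+T_1P+T_2P^2+T_3P^3$ with
\begin{align*}
T_0&=v^2(1-v)^2,& T_1&=2-3v+3v^3-4v^4,\\
T_2&=-2+3v^2-2v^3+6v^4,& T_3&=v+3v^3-4v^4.
\end{align*}
On $[0,1]$ the polynomial $T_1$ decreases, $T_2$ increases, and $T_3\ge0$. On $[\frac34,1]$ the polynomials $T_0$, $T_3$ and $T_1+T_2/4$ decrease; the last has derivative $-3+\frac32v-10v^2(v-\frac34)$. Hence $\partial_vT<0$ on $[\frac34,1]\times(0,\frac14]$. Using \eqref{eqranges} we now exclude three ranges of $v$.
\begin{itemize}
\item If $v\le\frac12$, then $T\ge\frac58P-2P^2>0$.
\item If $\frac12\le v\le\frac34$, then $T\ge\frac9{256}-\frac14P-\frac98P^2>0$.
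\item If $v\ge\frac45$, then
\[
T\le T(\tfrac45,P)=0.0256(1+P^4)-0.5024P+1.3536P^2+0.6976P^3<0,
\]
since this convex function is negative at $P=0.07$ and at $P=\frac14$.
\end{itemize}
So $(v,P)\in[\frac34,\frac45]\times(0,0.09]$. On this rectangle $T_2>0$ and $T_3\le\frac34$, whence
\[
\partial_PT\le T_1+0.18\,T_2+0.02\le T_1(\tfrac34)+0.18\,T_2(\tfrac34)+0.02<0.
\]
Both partial derivatives of $T$ are negative on the rectangle, and $P$ increases with $v$ along $G=1$. So $T$ vanishes at most once on this curve.
\end{proof}

\begin{prop}\label{Pro2}
There is an algebraic number $y_c>1$ such that at $Q(y)$ we have $\Delta=0<E$ if $y<y_c$, $\Delta=E=0$ if $y=y_c$, and $E=0<\Delta$ if $y>y_c$.
\end{prop}

\begin{proof}
If $y\le1$, then $\phi_2\ge0$, so $E>1-\phi_1g_+(a)\ge\Delta\ge0$.

Next we show that $y$ is bounded on the set of admissible points with $\Delta=0$. As $E\ge0$, we have $0<\beta<1$. By \eqref{eqineq} and \eqref{eqbp}, $1<bp_1/r<4v$, so $v>1/4$. For small $a$, the equation $\Delta=0$ then gives
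\[
1=\frac\beta{(1-a)^2}+\frac{b^2-v^2\beta}{(1-b)^2}=(1-v^2)\beta+O(a)\le\frac{15}{16}+O(a)
\]
with an absolute implied constant. So $a$ and $b=va$ are bounded away from $0$. Applying \eqref{eqpos} to $h(t)-bt^2/(1-t^2)$ gives $b(K-1)\le\av h=1$. Thus $K$ is bounded, and so is $y=K\beta(1-a^2)/a^2$.

By Lemma~\ref{LeGlobal}, the sets $\{y:E(Q(y))>0\}$ and $\{y:\Delta(Q(y))>0\}$ are open and disjoint. The first contains $(0,1]$ and the second contains all large $y$. By Lemma~\ref{LeUnique} their union misses at most one positive number. By connectedness they are $(0,y_c)$ and $(y_c,\infty)$ for some $y_c>1$. The point $Q(y_c)$ is the only solution of a system of polynomial equations and inequalities over $\mathbb Q$, so its coordinates are algebraic.
\end{proof}

Solving $G=1$, $T=0$ numerically gives $Q(y_c)\approx(0.3202,\,0.2527,\,11.97)$.

\subsection{Type and uniqueness of the singularity}

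Let $j=2$ if $y\ne y_c$, and $j=3$ if $y=y_c$.

\begin{lemma}\label{LeExp}
For $y>0$ the series $M,R,N$ all have radius of convergence $\rho(y)=z_*$ and are finite there. Near $z_*$ they are convergent power series in $(1-z/z_*)^{1/j}$. The smallest non-integer exponent that occurs in the expansion of $N$ is $\alpha(y)-1$.
\end{lemma}

\begin{proof}
Put $\xi=\ell(Q(y))-\ell$. By Lemma~\ref{LeLocal} and Proposition~\ref{Pro2}, $1-z/z_*$ is asymptotic to a positive multiple of $\xi^j$. So $\xi$ is analytic in $(1-z/z_*)^{1/j}$, and the same holds for the expressions \eqref{eqpar}.

Recall that $N=\zeta\mu$. If $y>y_c$, then $\mu'>0$ at $Q(y)$, which gives the exponent $1/2$. If $y=y_c$, then $\mu'$ has a simple zero, which gives $2/3$. If $y<y_c$, then \eqref{eqode} yields
\[
\frac{dN}{d\zeta}=\mu+\frac{\kappa}{\zeta E}.
\]
At $Q(y)$ we have $\mu'=\zeta'=0$ and $E'<0$, and $\kappa'>0$ because $b'>0$. So $dN/d\zeta$ is finite and has a non-zero square root term, which gives $3/2$.

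The three series have non-negative coefficients and continue analytically along $[0,z_*)$. By Pringsheim's theorem their radii are at least $z_*$. Equality holds because $N$ is singular at $z_*$ and is dominated coefficientwise by both $M$ and $R$.
\end{proof}

\begin{lemma}\label{LeAper}
Let $y_0>0$ and $\rho_0=\rho(y_0)$. Then $M,R,N$ extend holomorphically to a neighbourhood of every point $(z,y)\ne(\rho_0,y_0)$ with $|z|\le\rho_0$ and $|y|\le y_0$.
\end{lemma}

\begin{proof}
By \eqref{eqblock}, the series $m=R-1$ solves $m=\Psi(z,y,m)$, where
\[
\Psi(z,y,m)=A\bigl(z;(w_k)_k;1+m\bigr),\qquad w_k=1+y\bigl((1+m)^k-1\bigr).
\]
The series $\Psi$ has non-negative coefficients. With $m_0=m(\rho_0,y_0)<\infty$ we have $\Psi(\rho_0,y_0,m_0)=m_0$. The identity $m_z=\Psi_z+\Psi_mm_z$ for $0<z<\rho_0$ and monotone convergence give $\Psi_m(\rho_0,y_0,m_0)\le1$.

Since $m=2z+(7+2y)z^2+\cdots$, the triangle inequality is strict at the given point. So $|m(z,y)|<m_1<m_0$ for some $m_1$. Put
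\[
\vartheta=\Bigl(\frac{1+m_1}{1+m_0}\Bigr)^{\min(1,y_0)}<1.
\]
For $y=y_0$ and $m\ge0$ we have $\partial_m\log w_k\ge\min(1,y_0)\,k/(1+m)$. Hence replacing $m_0$ by $m_1$ multiplies the weight of a block with $n$ edges by at most $\vartheta^{2n}$. Such a block has at most $n$ non-root vertices, so
\[
\Psi(\rho_0/\vartheta,\,y_0/\vartheta,\,m_1)\le m_0<\infty.
\]
Thus $\Psi$ is holomorphic near $(z,y,m(z,y))$, and at this point $|\Psi_m|\le\Psi_m(\rho_0,y_0,m_1)<1$. As $m$ is continuous on the closed polydisc, the implicit function theorem extends it. By \eqref{eqblock}, $N$ is a series in $(z,y,m)$ that is dominated by $\Psi$. So $N$ extends too, and so does $M$ by \eqref{eqM}.
\end{proof}

\section{Asymptotics}\label{sec:asym}

Theorem~\ref{Th2} follows from Propositions~\ref{Pro1} and~\ref{Pro2} and the following estimates, which are uniform in $y$.

\begin{prop}\label{Pro3}
For every $y_0>0$ there is a function $\rho_*$, holomorphic near $y_0$, with the following properties.

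\emph{(a)} If $y_0\ne y_c$, then $\rho_*=\rho$ for real $y$. Uniformly for complex $y$ near $y_0$,
\[
Z_n(y)=C(y)\,n^{-\alpha(y_0)}\rho_*(y)^{-n}\bigl(1+O(1/n)\bigr),
\]
where $C$ is holomorphic and $C(y_0)>0$.

\emph{(b)} If $y_0=y_c$, then $\rho$ is $C^2$ near $y_c$, and $\rho(y)-\rho_*(y)=O(|y-y_c|^3)$ for real $y$. For complex $y$ near $y_c$,
\[
\bigl|n^{5/3}\rho_*(y)^nZ_n(y)\bigr|\le\exp\bigl(O(1+n|y-y_c|^3)\bigr),
\]
and $n^{5/3}\rho_*(y)^nZ_n(y)\to C(y_c)>0$ whenever $n\to\infty$ and $n|y-y_c|^3\to0$.
\end{prop}

\begin{proof}
We use the coordinates $(\ell,y)$ in a complex neighbourhood of $Q(y_0)$. Let $\ell_*(y)$ be the simple zero of $\Delta$ if $y_0\le y_c$, and of $E$ if $y_0>y_c$. Put $\rho_*(y)=z(\ell_*(y),y)$. If $y_0\ne y_c$, then $\rho_*=\rho$ for real $y$ by Lemmas~\ref{LeGlobal} and~\ref{LeExp}.

If $y_0=y_c$, let $\tilde\ell(y)$ be the zero of $E$. Then $\rho(y)$ equals $\rho_*(y)$ for $y\le y_c$ and $z(\tilde\ell(y),y)$ for $y\ge y_c$. By \eqref{eqode}, $z'=O(|\ell-\ell_*|\,|\ell-\tilde\ell|)$. So these two analytic functions differ by $O(|\ell_*-\tilde\ell|^3)=O(|y-y_c|^3)$, and $\rho$ is $C^2$.

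\emph{The order of $Z_n(y_0)$.} Write $\rho_0=\rho(y_0)$ and $\alpha=\alpha(y_0)$. Lemma~\ref{LeAper} and the local parametrization continue $M$ and $N$ holomorphically to a neighbourhood of $\Sigma\times\{y_0\}$, where $\Sigma=\{|z|<\rho_0+\varepsilon\}\setminus[\rho_0,\infty)$ for some $\varepsilon>0$. By the transfer theorem \cite[Ch.~VI]{FS}, the singular expansion of a function analytic in such a domain translates term by term into asymptotics of its coefficients. So Lemma~\ref{LeExp} gives $[z^n]N(z,y_0)=\Theta(n^{-\alpha}\rho_0^{-n})$.

Attaching a pendant edge in the root corner and moving the root to the new leaf is injective, and it creates at most one cut vertex. Hence
\[
[z^n]N(z,y_0)\le Z_n(y_0)\le\max(1,1/y_0)\,[z^{n+1}]N(z,y_0),
\]
and therefore
\begin{equation}\label{eqTheta}
Z_n(y_0)=\Theta(n^{-\alpha}\rho_0^{-n}).
\end{equation}

\emph{A saddle point integral.} Put $\xi=\ell_*(y)-\ell$. Both $z$ and $M$ are holomorphic in $(\xi,y)$, and
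\[
\log\bigl(\rho_*(y)/z\bigr)=d_2(y)\xi^2+d_3(y)\xi^3+O(\xi^4).
\]
Here $d_j(y_0)>0$, and $d_2(y_0)=0$ if $j=3$. By \eqref{eqode}, \eqref{eqR0} and \eqref{eqpar},
\begin{equation}\label{eqvanish}
\partial_\xi M\big|_{\xi=0}=0\quad\text{for all $y$ near $y_0$, if }y_0\le y_c.
\end{equation}
Let $\psi=3\pi/(4j)$ and fix a small $\eta>0$. For $y=y_0$, the arc $|\xi|=\eta$, $|\arg\xi|\le\psi$ is mapped to a path in $\Sigma$ that passes to the left of $\rho_0$. Its two endpoints have modulus greater than $\rho_0$. A circular arc centred at $0$ closes it to a contour around the origin in $\Sigma$. By compactness, a small perturbation of this contour serves for all $y$ near $y_0$. We apply Cauchy's formula to $\partial_zM$ and then deform the arc in the $\xi$-plane. For some $\varepsilon'>0$ this gives
\begin{equation}\label{eqint}
n\rho_*(y)^nZ_n(y)=\frac1{2\pi\ii}\int_\gamma\Bigl(\frac{\rho_*(y)}z\Bigr)^n\partial_\xi M\,d\xi+O(e^{-\varepsilon'n}),
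\end{equation}
where $\gamma$ consists of the segments from $\eta e^{\ii\psi}$ to $0$ and from $0$ to $\eta e^{-\ii\psi}$.

If $j=2$, then $\gamma$ crosses a non-degenerate saddle point. By Laplace's method, \eqref{eqint} equals
\[
n^{-1/2}\bigl(C_0(y)+C_1(y)n^{-1}+O(n^{-2})\bigr)
\]
uniformly in $y$. Here $C_0,C_1$ are holomorphic and $C_0$ is a multiple of $\partial_\xi M|_{\xi=0}$. If $y_0>y_c$, then $C_0(y_0)>0$ by \eqref{eqTheta}. If $y_0<y_c$, then $C_0\equiv0$ by \eqref{eqvanish}, and $C_1(y_0)>0$ by \eqref{eqTheta}. This proves (a).

If $j=3$, then $d_2(y)=O(|y-y_c|)$. So there is $\delta>0$ such that on $\gamma$,
\[
\log|\rho_*(y)/z|\le O\bigl(|y-y_c|\,|\xi|^2\bigr)-2\delta|\xi|^3\le O\bigl(|y-y_c|^3\bigr)-\delta|\xi|^3.
\]
Also $\partial_\xi M=B(y)\xi+O(\xi^2)$ with $B$ holomorphic, by \eqref{eqvanish}. Substituting $\xi=n^{-1/3}w$ in \eqref{eqint} gives the bound in (b). If $n|y-y_c|^3\to0$, dominated convergence shows that $n^{5/3}\rho_*(y)^nZ_n(y)$ tends to the constant
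\[
\frac{B(y_c)}{2\pi\ii}\int w\,e^{d_3(y_c)w^3}\,dw,
\]
where the integral is taken along the two rays $\arg w=\pm\pi/4$. This constant is positive by \eqref{eqTheta}.
\end{proof}

\section{Limit theorems}\label{sec:limit}

\subsection{Proof of Theorem~\ref{Th3}}

For $y=e^t>0$, let $\PP_y$ be the law on maps with $n$ edges that gives weight $y$ to each cut vertex. By Proposition~\ref{Pro3}, $\Lambda$ is $C^2$. For $y\ne y_c$, part (a) and Cauchy's estimates give
\begin{equation}\label{eqmom}
\EE_yX_n=n\Lambda'(t)+O(1),\qquad\Var_yX_n=n\Lambda''(t)+O(1).
\end{equation}

We first show that $\Lambda''>0$. Call a bridge a \emph{twig} if its side not containing the root vertex is a tree with two edges. This tree has two possible shapes, which contain one and two cut vertices of the map, respectively. The trees of different twigs are disjoint. Changing a shape affects neither the set of twigs nor the cut vertices outside the tree. So, given the map up to these shapes, the shapes are independent and each contributes $y/(1+y)^2$ to the conditional variance.

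A twig of the first shape can be inserted into any of the $2(n-3)$ corners of a map with $n-3$ edges, and this creates one or two cut vertices. This bounds the expected number of twigs from below, and we obtain
\[
\Var_yX_n\ge\frac y{(1+y)^2}\cdot2(n-3)\min(y,y^2)\frac{Z_{n-3}(y)}{Z_n(y)}.
\]
By \eqref{eqmom}, $\Lambda''(t)\ge2\min(y^2,y^3)\rho(y)^3/(1+y)^2$ for $y\ne y_c$. By continuity this also holds at $y_c$.

The cycle has no cut vertex, the path has $n-1$, and no map has more than $n+1$. Hence
\[
\max(0,t)-\log12\le\Lambda(t)\le\max(0,t).
\]
Together with strict convexity this gives $\Lambda'(\mathbb R)=(0,1)$. We have $\frac1n\log\EE e^{tX_n}\to\Lambda(t)$ for all real $t$. The G\"artner--Ellis theorem \cite[Thm.~2.3.6]{DZ} states that if this limit is finite and differentiable on $\mathbb R$, then the large deviation principle holds with its Legendre transform $I$ as rate function.

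Now fix $x\in(0,1)$ and choose $y=e^t$ with $\Lambda'(t)=x$. Under $\PP_y$, the characteristic function of $X_n$ is $\varphi_n(\theta)=Z_n(ye^{\ii\theta})/Z_n(y)$. In both cases of Proposition~\ref{Pro3} we have, for fixed $\theta$,
\[
e^{-\ii\theta x\sqrt n}\varphi_n(\theta/\sqrt n)\to e^{-\Lambda''(t)\theta^2/2}.
\]
In both cases there is also $\delta>0$ such that $\varphi_n(\theta)=O(e^{-n\Lambda''(t)\theta^2/4})$ for $|\theta|\le\delta$. By Lemma~\ref{LeAper}, compactness and Cauchy's estimate, $\varphi_n$ is uniformly exponentially small on $\delta\le|\theta|\le\pi$. Fourier inversion yields, uniformly in $k$,
\[
\PP_y(X_n=k)=\frac1{\sqrt{2\pi n\Lambda''(t)}}\exp\Bigl(-\frac{(k-xn)^2}{2n\Lambda''(t)}\Bigr)+o(n^{-1/2}).
\]
The function $I$ is $C^2$ on $(0,1)$, with $I'(x)=t$ and $I''(x)=1/\Lambda''(t)$. So for $k=xn+O(\sqrt n)$,
\[
nI(k/n)=kt-n\Lambda(t)+\frac{(k-xn)^2}{2n\Lambda''(t)}+o(1).
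\]
Consequently
\[
\PP(X_n=k)=\frac{Z_n(y)}{M_n\,y^k}\,\PP_y(X_n=k)\sim\frac{C(y)}{\sqrt{8\Lambda''(t)}}\;n^{2-\alpha(y)}e^{-nI(k/n)}.
\]
This proves Theorem~\ref{Th3}. \qed

\subsection{Proof of Theorem~\ref{Th1}}

Put $c=\Lambda'(0)$ and $\sigma^2=\Lambda''(0)>0$; we evaluate these constants below. Since $1<y_c$, the variance estimate is a case of \eqref{eqmom}. Proposition~\ref{Pro3}(a) gives
\[
\EE\,e^{tX_n}=\frac{C(e^t)}{C(1)}\,e^{n\Lambda(t)}\bigl(1+O(1/n)\bigr)
\]
uniformly for complex $t$ near $0$. Hwang's quasi-power theorem \cite{Hwang} states that an estimate of this form, with holomorphic $C$ and $\Lambda$ and with $\Lambda''(0)\ne0$, implies that $(X_n-cn)/\sqrt n$ is within Kolmogorov distance $O(n^{-1/2})$ of $\mathcal N(0,\sigma^2)$.

For small $\delta$ and $|\theta|\le\delta$, the same estimate gives
\[
\EE\,e^{\ii\theta X_n}-e^{\ii cn\theta-\sigma^2n\theta^2/2}=O\Bigl(\bigl(n|\theta|^3+|\theta|+n^{-1}\bigr)e^{-\sigma^2n\theta^2/4}\Bigr).
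\]
The right side has integral $O(1/n)$, and the range $\delta\le|\theta|\le\pi$ is exponentially small as before. Fourier inversion proves \eqref{eqLLT}. In particular $X_n$ has atoms of order $n^{-1/2}$, so the Kolmogorov distance is also at least of this order.

It remains to compute $c$ and $\sigma^2$. Let dots denote derivatives with respect to $y$ along the analytic curve $Q(y)$, $y<y_c$. Put $\chi=-\dot\rho/\rho=2\dot p_1/p_1$, so that $c=\chi(1)$ and $\sigma^2=\chi(1)+\dot\chi(1)$. As $\Delta=0$ on this curve, \eqref{eqR1} gives
\begin{equation}\label{eqchi}
\chi=\frac2{rp_1}\Bigl(\frac a{1-a}-\frac b{1-b}-\phi_2\,g_+(b)\,r\dot\mu\Bigr).
\end{equation}

Now set $y=1$ and $q=\sqrt{17}$. Then $\phi_2=0$ and $h(a)=1$. So $a=\frac12$, $K=\frac43$, $rp_1=4$ and $z=\frac1{12}$. The equation $p_1W_2=1$ becomes $4b^2-7b+2=0$. Hence
\[
b=\frac{7-q}8,\qquad\kappa=\frac{71-7q}{96},\qquad E=\frac{9q-17}{32},\qquad\dot\phi_2=-\frac{3(1+7q)}{104}.
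\]
From \eqref{eqchi} we get $c=(5-q)/4$, the constant of \cite{DNS}, and $r\dot p_1=2c$.

We next use, in this order, the derivative of $\av h=1$, the derivative of $r^2=K$, equation \eqref{eqR2}, and the derivative of $\mu=r(b+1/b-a-1/a)$. At $y=1$ they read
\begin{gather*}
\frac{32}3\,\dot a=h(b)-1,\qquad \frac83\,\frac{\dot r}r=\frac43-\frac1{1-b^2}+\frac{16}9\,\dot a,\qquad
2c\kappa+E\,r\dot\mu=\frac1{2-b}-\frac b{1-b^2},\\
\frac34\,r\dot\mu=\Bigl(b+\frac1b-\frac52\Bigr)\frac{\dot r}r+\Bigl(1-\frac1{b^2}\Bigr)\dot b+3\dot a.
\end{gather*}
Solving them one after the other gives
\[
\dot a=\frac{3(37q-173)}{832},\quad\frac{\dot r}r=\frac{29-5q}{416},\quad r\dot\mu=\frac{5(255-61q)}{2652},\quad\dot b=\frac{203269-49653q}{45968}.
\]
Finally, differentiating \eqref{eqchi} yields
\begin{align*}
\dot\chi(1)&=-c\Bigl(\frac{\dot r}r+\frac c2\Bigr)+\frac12\Bigl(4\dot a-\frac{\dot b}{(1-b)^2}-\dot\phi_2\,g_+(b)\,r\dot\mu\Bigr)\\
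&=-\frac{1207-287q}{832}+\frac{7767q-32215}{1768}=\frac{5155q-21403}{1088}.
\end{align*}
Therefore
\[
\sigma^2=\frac{5-q}4+\frac{5155q-21403}{1088}=\frac{4883\sqrt{17}-20043}{1088},
\]
and Theorem~\ref{Th1} is proved. \qed

\end{document}
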